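\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Om}{\Omega}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}
\title{On localisation for the Dirichlet eigenfunctions\\ of convex sets in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We show that high dimension forces localisation on every convex set. For an open, bounded and
convex $\Om\subset\R^m$, most of the $L^2$ mass of the first Dirichlet eigenfunction $\varphi$ lies
in a set of measure $e^{-cm^{1/3}}|\Om|$, and $\|\varphi\|_1^2\le Cm^{-1}|\Om|\|\varphi\|_2^2$.
Moreover, all linear combinations of the first $e^{o(m)}$ eigenfunctions localise as $m\to\infty$.
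The constants are universal, a convex potential is allowed, and the three orders $m^{1/3}$,
$m^{-1}$ and $e^{o(m)}$ are sharp.
\end{abstract}

\noindent Mathematics Subject Classification (2020): 35P15, 35J10, 52A23, 60J60.

\noindent\textbf{Keywords}: Dirichlet eigenfunction, localisation, efficiency, torsion function,
convex set, high dimension.

\section{Introduction and main results}\label{sec1}

Let $\Om\subset\R^m$ be non-empty, open, bounded and convex, and let $V:\Om\to[0,\infty)$ be convex.
We write $\lambda_1<\lambda_2\le\cdots$ for the Dirichlet eigenvalues of $L=-\Delta+V$ in
$L^2(\Om)$, and $\varphi_1,\varphi_2,\dots$ for a corresponding orthonormal basis with
$\varphi_1>0$. The torsion function $v_\Om\in H_0^1(\Om)$ solves $-\Delta v_\Om=1$. The letters
$C,c$ stand for positive universal constants, which may change from line to line. In particular
they do not depend on $m$, $\Om$ or $V$.

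Van den Berg, Bucur and Kappeler \cite{BBK} compared the efficiency, or mean to max ratio, and
the localisation of the torsion function with those of the first eigenfunction. They showed that
localisation passes from the former to the latter, and pointed out that elongating convex sets
separate the two. On convex sets, the localisation results for low eigenfunctions known to us are
obtained by elongation in a fixed dimension; see \cite{Beck,BDDG} and the survey \cite{GN}. The
classical bound valid for every convex set is the one of Payne and Stakgold \cite{PS}: for $V=0$
the efficiency of $\varphi_1$ is at most $2/\pi$. Della Pietra \cite{DP1,DP2} has recently
sharpened and extended it in the plane.

We show here that no hypothesis on the shape is needed once the dimension is large.
Theorem \ref{the1} says that, up to universal constants, the ball has the least localised first
eigenfunction among all convex sets. Theorem \ref{the2} gives localisation for the whole span of
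the first $e^{o(m)}$ eigenfunctions. The notion of localisation is that of \cite{BBK,BDDG},
except that the dimension may vary.

\begin{definition}
\begin{enumerate}
\item[\textup{(i)}] The participation ratio of $f\in L^2(\Om)\setminus\{0\}$ is
$$\Pi(f)=\frac{\|f\|_1^2}{|\Om|\,\|f\|_2^2}\in(0,1].$$
\item[\textup{(ii)}] A sequence of non-zero functions $f_n\in L^p(\Om_n)$, $\Om_n\subset\R^{m_n}$,
localises in $L^p$ if there are measurable $A_n\subset\Om_n$ with $|A_n|/|\Om_n|\to0$ and
$\|f_n{\bf1}_{A_n}\|_p/\|f_n\|_p\to1$.
\end{enumerate}
\end{definition}

Localisation in $L^2$ is equivalent to $\Pi(f_n)\to0$; compare \cite[Lemma 3]{BDDG}. Indeed, let
$\|f\|_2=1$. The set $\{|f|>\Pi(f)^{1/4}|\Om|^{-1/2}\}$ has measure at most $\Pi(f)^{1/4}|\Om|$, and
its complement carries mass at most $\Pi(f)^{3/4}$. Conversely
$\Pi(f)^{1/2}\le(|A|/|\Om|)^{1/2}+\|f{\bf1}_{\Om\setminus A}\|_2$ for every $A$. The efficiency
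$\|f\|_1/(|\Om|\|f\|_\infty)$ is at most $\Pi(f)$. Small efficiency alone does not give
localisation, since a high peak may carry no mass.

\begin{theorem}\label{the1}
Let $x_0=\int_\Om x\,\varphi_1^2(x)\,dx$, and let $\Om_s=x_0+e^{-s/m}(\Om-x_0)$, so that
$|\Om_s|=e^{-s}|\Om|$.
\begin{enumerate}
\item[\textup{(i)}] For all $s\ge0$,
\begin{equation}\label{e1}
\int_{\Om\setminus\Om_s}\varphi_1^2\le\frac{C(1+s)^3}{m}.
\end{equation}
\item[\textup{(ii)}] $\Pi(\varphi_1)\le C/m$.
\end{enumerate}
\end{theorem}

Both bounds are attained by the ball up to the value of $C$ (Example \ref{exa1}). Convexity
cannot be dropped: by \cite[Theorem 2]{BBK}, in each dimension $m\ge2$ there are connected sets
for which the efficiency of $\varphi_1$, and hence $\Pi(\varphi_1)$, is arbitrarily close to $1$.

\begin{theorem}\label{the2}
If $k\ge1$ and $f\ne0$ belongs to the span of $\varphi_1,\dots,\varphi_k$, then
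\begin{equation}\label{e2}
\Pi(f)\le C\Big(\frac{\log(2k)}{m}\Big)^{1/4}.
\end{equation}
\end{theorem}

Theorem \ref{the2} and Example \ref{exa2} below yield the following.

\begin{corollary}\label{cor}
Let $\Om_n\subset\R^{m_n}$ be any non-empty, open, bounded and convex sets with $m_n\to\infty$,
and let $\log k_n=o(m_n)$. Every sequence of non-zero linear combinations of the first $k_n$
Dirichlet eigenfunctions of $\Om_n$ localises in $L^2$ and has vanishing efficiency. The sequence
$(v_{\Om_n})$ does not localise in $L^1$.
\end{corollary}

The range $e^{o(m)}$ cannot be enlarged to $e^{\varepsilon m}$ for any $\varepsilon>0$, again by
Example \ref{exa1}. We do not claim that the exponent $1/4$ in \eqref{e2} is optimal, and we do
not decide whether the ball is the exact maximiser of $\Pi(\varphi_1)$.

The proofs show that a dilation by $1-\delta$ hardly changes the relevant density, although it
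changes volumes by the factor $(1-\delta)^m$. For $\varphi_1^2$ and $V=0$, the HWI inequality
\cite{OV} bounds the relative entropy of the dilated density by
$C\delta^{3/2}\lambda_1^{1/2}\operatorname{diam}(\Om)$. This is of no use if $\Om$ has widths of
many different orders. Our main tool, Lemma \ref{lem2}, undoes the dilation in each direction on
the time scale of that direction, without having to identify the directions or the scales.

Several ingredients are known. The control formula in Lemma \ref{lem1} is a form of Fleming's
logarithmic transformation \cite{Fl}, which Borell \cite{Bo} combined with convexity to prove
Brunn--Minkowski inequalities. The transport step in Lemma \ref{lem4} is in the spirit of
\cite{CE}. Lemma \ref{lem5} uses Lieb's averaging argument \cite{Li}, and the solution of the
slicing problem by Klartag and Lehec \cite{KL}. The latter is not needed for Theorem \ref{the1}.

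The two examples are worked out in Section \ref{sec2}. Sections \ref{sec3} and \ref{sec4} contain
the proofs of Theorems \ref{the1} and \ref{the2}.

\section{Examples}\label{sec2}

\begin{example}\label{exa1}
Let $\Om$ be the unit ball, let $V=0$, and let $m$ be large.
\begin{enumerate}
\item[\textup{(i)}] $\Pi(\varphi_1)=(8+o(1))/m$.
\item[\textup{(ii)}] If $s\ge1$ and $|A|\le e^{-s}|\Om|$, then
$\int_{\Om\setminus A}\varphi_1^2\ge c\min\{1,s^3/m\}$.
\item[\textup{(iii)}] For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for all large
$m$, the span of the first $\lfloor e^{\varepsilon m}\rfloor$ eigenfunctions contains an $f$ with
$\Pi(f)\ge c_\varepsilon$.
\end{enumerate}
\end{example}

\begin{proof}
Put $\beta=m/2-1$, and let $j_1<j_2<\cdots$ be the positive zeros of $J_\beta$. The function
$r^{1/2}J_\beta(r)$ solves $w''+(1-(\beta^2-\frac14)r^{-2})w=0$. For $0<\eta\le1$ the coefficient is
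at least $\eta/2$ on $[(1+\eta/2)\beta,(1+\eta)\beta]$. By Sturm comparison,
\begin{equation}\label{e3}
\#\{i:j_i\le(1+\eta)\beta\}\ge\lfloor\eta^{3/2}\beta/9\rfloor .
\end{equation}
In particular $\beta<j_1\le\beta+C\beta^{1/3}$. Let $\psi_i$ be the normalised radial eigenfunction
with eigenvalue $j_i^2$. Rellich's identity and the divergence theorem give
\begin{equation}\label{e4}
|\partial\Om|\,\psi_i'(1)^2=2j_i^2,\qquad \Big(\int_\Om\psi_i\Big)^2=\frac{2m|\Om|}{j_i^2}.
\end{equation}
This proves (i).

Since $\varphi_1$ is radially decreasing, it suffices to prove (ii) for $A=\Om_s$. The function
$w(r)=|\partial\Om|^{1/2}r^{(m-1)/2}\varphi_1(r)$ satisfies $w''\ge-\kappa^2w$ on $(0,1)$ with
$\kappa=Cm^{2/3}$, and $w(1)=0$, $w'(1)^2=2j_1^2$. Hence
$w(1-t)\ge\sqrt2\,j_1\kappa^{-1}\sin(\kappa t)$ for $0\le\kappa t\le1$. Integrating $w^2$ over
$0\le t\le\min\{1/\kappa,1-e^{-s/m}\}$ gives (ii).

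For (iii), let $f$ be the projection of the constant $1$ onto the eigenspaces with eigenvalue at
most $(1+\eta)^2\beta^2$. Then $\|f\|_1\ge\int f=\|f\|_2^2$. So by \eqref{e3} and \eqref{e4},
$\Pi(f)\ge\|f\|_2^2/|\Om|\ge c\eta^{3/2}$ for large $m$. The positive zeros of $J_{\beta+l}$ exceed
$\beta+l$ and are more than $\pi$ apart. So only spherical harmonics of degree $l\le\eta m$ occur in
these eigenspaces, each with at most $m$ radial factors. The total dimension is at most
$m\binom{m+\lfloor\eta m\rfloor}{m}$, which is below $e^{\varepsilon m}$ for small $\eta$ and
large $m$.
\end{proof}

The second example combines two classical facts.

\begin{example}\label{exa2}
For every convex $\Om$ as above, $\Pi(v_\Om)>1/6$. Hence
$\int_Av_\Om\le(6|A|/|\Om|)^{1/2}\|v_\Om\|_1$ for all measurable $A\subset\Om$.
\end{example}

\begin{proof}
The function $g=v_\Om^{1/2}$ is concave \cite{Ke}. By Berwald's inequality \cite{Be},
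$\big(\binom{m+p}{m}|\Om|^{-1}\int_\Om g^p\big)^{1/p}$ is non-increasing in $p$. Comparing $p=2$
with $p=4$ gives $\Pi(v_\Om)\ge\frac{(m+3)(m+4)}{6(m+1)(m+2)}$. The second assertion follows by
the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{the1}}\label{sec3}

We first replace the boundary condition by a potential on $\R^m$. For $j\ge1$ put
$$V_j(x)=\inf_{y\in\Om}\big(V(y)+j|x-y|^2\big).$$
Both $V_j$ and $j|x|^2-V_j$ are convex, and $V_j\ge j\operatorname{dist}(\cdot,\Om)^2$. As
$j\to\infty$, $V_j$ increases to $V$ on $\Om$ and to $+\infty$ outside $\overline\Om$. Let $u_j>0$
be the normalised ground state of $-\Delta+V_j$ in $L^2(\R^m)$. Then
$\int|\nabla u_j|^2+V_ju_j^2\le\lambda_1$. By compactness, lower semicontinuity and the simplicity
of $\lambda_1$, we have $u_j\to\varphi_1$ in $L^2(\R^m)$, and the barycentre of $u_j^2$ tends to
$x_0$. Here functions on $\Om$ are extended by $0$. We also put $Q^j_t=e^{t(\Delta-V_j)}1$.

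Fix $j$. Lemmas \ref{lem1} and \ref{lem2} cover two cases, the second of which is used in
Section \ref{sec4}:
\begin{itemize}
\item[(S)] $t_*=\infty$ and $F_t=F=-\log u_j$ for all $t$;
\item[(H)] $t_*<\infty$ and $F_t=-\log Q^j_{t_*-t}$ for $t<t_*$.
\end{itemize}
All integrals in time stop at $t_*$. In both cases
\begin{equation}\label{e5}
\partial_tF+\Delta F=|\nabla F|^2-V_j+\text{constant},
\end{equation}
and $F_t$ is convex \cite{BL}. Moreover $D^2F\le j^{1/2}$ in case (S), and $D^2F_t\le2j(t_*-t)$ in
case (H). The latter bound follows from the Feynman--Kac formula, since averages of log-convex
functions are log-convex. The former follows in the same way from the Feynman--Kac formula
relative to the harmonic oscillator $-\Delta+j|x|^2$. By interior regularity, $\nabla F$ is $C^1$
in $t$ and $C^2$ in $x$. These facts justify the stochastic calculus below. No constant in our
estimates depends on $j$.

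For a differentiable convex function $G$ let
$$\B_G(x,\xi)=G(x-\xi)-G(x)+\xi\cdot\nabla G(x).$$
This is non-negative, convex in $\xi$, and vanishes at $\xi=0$. Let $W$ be a standard Brownian
motion, and let $X$ solve
\begin{equation}\label{e6}
dX_t=\sqrt2\,dW_t-2\nabla F_t(X_t)\,dt,\qquad X_p=x.
\end{equation}
A \emph{control} is an adapted, absolutely continuous process $(\xi_t)_{t\ge p}$ with $\xi_p$
deterministic and $\E\int_p^t|\dot\xi|^2<\infty$ for $t<t_*$. Its \emph{cost} is
$$\ell_t(\xi)=\tfrac14|\dot\xi_t|^2+\B_{V_j}(X_t,\xi_t).$$
The cost is convex in $\xi$. A \emph{relaxation} is a solution of
$$\dot\xi_t=-2\big(\nabla F_t(X_t)-\nabla F_t(X_t-\xi_t)\big).$$
Equivalently, $X-\xi$ solves the equation in \eqref{e6} with the same $W$.

\begin{lemma}\label{lem1}
For every control and every $t\in(p,t_*)$,
\begin{equation}\label{e7}
\B_{F_p}(x,\xi_p)\le\E\int_p^t\ell_r(\xi)\,dr+\E\,\B_{F_t}(X_t,\xi_t).
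\end{equation}
For every relaxation,
\begin{equation}\label{e8}
\E\int_p^{t_*}\ell_r(\xi)\,dr\le\B_{F_p}(x,\xi_p).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal L=\partial_t+\Delta_x-2\nabla F(x)\cdot\nabla_x$. By \eqref{e5},
$\mathcal L\nabla F=-\nabla V_j$ and, for fixed $\xi$,
$$\mathcal L\big(F(x-\xi)-F(x)\big)=|\nabla F(x)-\nabla F(x-\xi)|^2-V_j(x-\xi)+V_j(x).$$
Thus $\mathcal L\B_F=|\nabla_\xi\B_F|^2-\B_{V_j}$. By It\^o's formula, the drift of
$\B_{F_t}(X_t,\xi_t)$ equals
$$\big|\nabla_\xi\B_F+\tfrac12\dot\xi_t\big|^2-\ell_t(\xi).$$
The martingale part is square integrable, as $|\nabla_x\B_F|\le2\|D^2F\|_\infty|\xi|$. This gives
\eqref{e7}. For a relaxation the square vanishes, and \eqref{e8} follows from $\B_F\ge0$.
\end{proof}

The next lemma builds one control out of a family $(\xi^s)$, using $\xi^s$ only at times of
order $s/N$. By a shift of time we take $p=0$.

\begin{lemma}\label{lem2}
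Let $a\in\R^m$, $\tau>0$, $N>0$ and $0<\delta\le1$. Let $(\xi^s)_{0<s\le\tau}$ be a measurable
family of controls, with $\xi^\tau=0$ in case \textup{(S)}. Then
$$\B_{F_0}(x,\delta a)\le C\delta(A+A')+C\delta^2NH,$$
where
\begin{gather*}
A=\int_0^\tau\frac{ds}{s}\int_0^{s/N}\E\,\ell_t(\xi^s)\,dt,\qquad
A'=\int_0^{t_*}\E\,\ell_t(\xi^\tau)\,dt,\\
H=\int_0^\tau|\xi_0^s-a|^2\frac{ds}{s^2}+\frac{|\xi_0^\tau-a|^2}{\tau}.
\end{gather*}
\end{lemma}

\begin{proof}
We may assume that $A$, $A'$ and $H$ are finite. Put $\xi^s=\xi^\tau$ for $s>\tau$. Fix a smooth
$\chi\ge0$ supported in $[1,2]$ with $\int\chi(s)\,ds/s=1$, and define
$$\zeta_t=\int_0^\infty\chi\Big(\frac{s}{Nt}\Big)\xi_t^s\,\frac{ds}{s},\qquad
R_t=\frac{{\bf1}_{\{t<\tau/N\}}}{t^2}\int_{Nt}^{2Nt}|\xi_t^s-a|^2\frac{ds}{s}.$$
Then $\zeta_t=\xi^\tau_t$ for $t\ge\tau/N$. Since $\int\chi'=0$,
$$\dot\zeta_t=\int_0^\infty\chi\Big(\frac{s}{Nt}\Big)\dot\xi_t^s\,\frac{ds}{s}
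-\frac1t\int_0^\infty\frac{s}{Nt}\chi'\Big(\frac{s}{Nt}\Big)(\xi_t^s-a)\frac{ds}{s}.$$
By the Cauchy--Schwarz inequality, and the convexity of $\B_{V_j}(X_t,\cdot)$ together with
$\B_{V_j}(X_t,0)=0$,
\begin{equation}\label{e9}
\ell_t(\delta\zeta)\le C\delta\int_{Nt}^{2Nt}\ell_t(\xi^s)\frac{ds}{s}+C\delta^2R_t.
\end{equation}
The expected time integral of the first term is at most $C\delta(A+A')$. For the second term we use
$|\xi_t^s-a|^2\le2|\xi_0^s-a|^2+8t\int_0^t\ell_r(\xi^s)\,dr$, and integrate first over
$s/(2N)\le t\le s/N$. This gives
\begin{align}\label{e10}
\E\int_0^{t_*}R_t\,dt&\le\int_0^{2\tau}\frac{ds}{s}\Big(\frac{2N}{s}|\xi_0^s-a|^2
+8\int_0^{s/N}\E\,\ell_r(\xi^s)\,dr\Big)\nonumber\\&\le2NH+C(A+A').
\end{align}
In particular $\E\int|\dot\zeta|^2<\infty$, so that $\zeta_t$ has a limit as $t\downarrow0$. The
limit is $a$, because $t^{-2}|\zeta_t-a|^2\le CR_t$ is integrable near $0$. Hence $\delta\zeta$ is
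a control starting at $\delta a$. Apply \eqref{e7} to it, and let $t\uparrow t_*$. The last term of
\eqref{e7} tends to $0$: in case (S) since $\zeta_t=0$ for large $t$, and in case (H) since
$D^2F_t\le2j(t_*-t)$. The lemma follows from \eqref{e9} and \eqref{e10}.
\end{proof}

We shall take for $\xi^s$ a relaxation which has already run for a time $s$. On average over $s$,
it spends only a fraction $1/N$ of its total cost in the next $s/N$ units of time. The quantity $H$
will be controlled by Hardy's inequality
\begin{equation}\label{e11}
\int_0^\infty\Big|\int_0^sg(r)\,dr\Big|^2\frac{ds}{s^2}\le4\int_0^\infty|g(r)|^2dr.
\end{equation}

For the rest of this section we are in case (S). Let $d\mu=u_j^2\,dx=e^{-2F}dx$, and choose the
origin at the barycentre of $\mu$. Jensen's inequality and integration by parts give
\begin{equation}\label{e12}
F(0)\le\overline F:=\int F\,d\mu,\qquad\int\nabla F\,d\mu=0,\qquad
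\int x\cdot\nabla F\,d\mu=\frac m2.
\end{equation}

\begin{lemma}\label{lem3}
For every $N>0$ there is a function $A_N\ge0$ with $\int A_N\,d\mu\le m/N$ such that, for all
$x\in\R^m$ and $0<\delta\le1$,
\begin{equation}\label{e13}
\B_F(x,\delta x)\le C\delta A_N(x)+C\delta^2N\big(m+F(x)-F(0)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $(X_t)_{t\in\R}$ be the stationary diffusion \eqref{e6} with marginal $\mu$. It is reversible.
So, given $X_0=x$, the processes $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ are independent solutions of
\eqref{e6} started at $x$. We write $\E_x$ for the corresponding expectation.

Let $(D^s_t)_{t\ge-s}$ be the relaxation with $D^s_{-s}=X_{-s}$. Thus $Y^s=X-D^s$ solves
\eqref{e6}, and starts from the origin at time $-s$. By stationarity,
$\E\,\ell_t(D^s)=\varrho(s+t)$ for a function $\varrho\ge0$. By \eqref{e8} and \eqref{e12},
\begin{equation}\label{e14}
\int_0^\infty\varrho\le\int\B_F(x,x)\,d\mu(x)=F(0)-\overline F+\frac m2\le\frac m2.
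\end{equation}
Define
$$A_N(x)=\int_0^\infty\frac{ds}{s}\int_0^{s/N}\E_x\ell_t(D^s)\,dt,\qquad y_s(x)=\E_xY_0^s.$$
By Fubini's theorem, $\int A_N\,d\mu=\log(1+1/N)\int\varrho\le m/N$.

Given $X_0=x$ and $s<\tau$, let $\xi^s_t$, $t\ge0$, be the average of $D_t^s$ over the past
$(X_r)_{r<0}$. This is a control with $\xi_0^s=x-y_s(x)$. By convexity,
$\E_x\ell_t(\xi^s)\le\E_x\ell_t(D^s)$. We apply Lemma \ref{lem2} with $a=x$ and $\xi^\tau=0$, and
let $\tau\to\infty$. The result is
\begin{equation}\label{e15}
\B_F(x,\delta x)\le C\delta A_N(x)+C\delta^2N\int_0^\infty|y_s(x)|^2\frac{ds}{s^2}.
\end{equation}

To bound the last integral we compare two endpoints $x$ and $x'$. Drive the two pasts
$(X_{-r})_{r\ge0}$ and $(X'_{-r})_{r\ge0}$ by the same Brownian motion, and put
$b_r=\nabla F(X'_{-r})-\nabla F(X_{-r})$. Then $r\mapsto X'_{-r}-X_{-r}$ is a relaxation along
$(X'_{-r})$, with derivative $-2b_r$. By \eqref{e8},
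$\E\int_0^\infty|b_r|^2dr\le\B_F(x',x'-x)$. The noises in forward time $t=-r$ are recovered from
the paths by $\sqrt2\,dW=dX+2\nabla F(X)\,dt$, so that $\sqrt2\,d(W'-W)=4b_{-t}\,dt$. Hence
$$\frac{d}{dt}(Y'^s_t-Y^s_t)=4b_{-t}-2\big(\nabla F(Y_t'^s)-\nabla F(Y_t^s)\big),\qquad -s<t<0.$$
Since $\nabla F$ is monotone, $|Y_0'^s-Y_0^s|\le4\int_0^s|b_r|\,dr$. By \eqref{e11},
$$\int_0^\infty|y_s(x)-y_s(x')|^2\frac{ds}{s^2}\le64\,\B_F(x',x'-x).$$
Let $\overline y_s=\int y_s\,d\mu$. Averaging over $x'$ and using \eqref{e12}, we obtain
\begin{equation}\label{e16}
\int_0^\infty|y_s(x)-\overline y_s|^2\frac{ds}{s^2}\le64\Big(F(x)-\overline F+\frac m2\Big).
\end{equation}
Finally $\E X_t=0$, so by stationarity $\overline y_s=-\E D_0^s=-\int_0^s\E\dot D_r^0\,dr$. By
\eqref{e11} and \eqref{e14}, $\int_0^\infty|\overline y_s|^2s^{-2}ds\le8m$. Together with
\eqref{e15}, \eqref{e16} and $F(0)\le\overline F$, this proves \eqref{e13}.
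\end{proof}

\noindent\emph{Proof of Theorem \ref{the1}.}
(i) We may assume that $m\ge27$. For $\eta\ge0$ let $S_\eta=\R^m\setminus e^{-\eta}\Om$ and
$g(\eta)=\mu(S_\eta)$. Take $j$ so large that $g(0)\le1/m$. A change of variables shows that
$g'(\eta)=2\int_{S_\eta}x\cdot\nabla F\,d\mu-mg(\eta)$. For $h>0$ and $\delta=1-e^{-h}$, Jensen's
inequality gives
$$\int_{S_\eta}\log\frac{u_j^2(e^{-h}x)}{u_j^2(x)}\,d\mu(x)
\le g(\eta)\log\frac{e^{mh}g(\eta+h)}{g(\eta)}.$$
Since $h-\delta\le h^2/2$, it follows that
\begin{equation}\label{e17}
2\int_{S_\eta}\B_F(x,\delta x)\,d\mu\ge\delta g'(\eta)-g(\eta)\log\frac{g(\eta+h)}{g(\eta)}
-\frac{mh^2}{2}g(\eta).
\end{equation}

Let $M$ be the maximum of $g(\eta)/(\eta+1/m)^3$ over $\eta\ge0$. We claim that $M\le Cm^2$.
Suppose that $M>m^2$, let $\eta$ be a maximiser, and put $h=\eta+1/m$. Then
$$\eta>0,\qquad g(\eta)\ge1/m,\qquad h\le m^{-2/3}.$$
By maximality, $g'(\eta)=3g(\eta)/h$ and $g(\eta+h)\le8g(\eta)$. So \eqref{e17} gives
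\begin{equation}\label{e18}
2\int_{S_\eta}\B_F(x,\delta x)\,d\mu\ge\Big(3-\frac{3h}{2}-\log8-\frac{mh^2}{2}\Big)g(\eta)
\ge\frac{g(\eta)}{2}.
\end{equation}
By convexity $e^{-F(x)}\le e^{F(0)}e^{-2F(x/2)}$, so that $\int e^{F-F(0)}d\mu\le2^m$. By Jensen's
inequality on $S_\eta$,
$$\int_{S_\eta}(F-F(0))\,d\mu\le g(\eta)\log\frac{2^m}{g(\eta)}\le2m\,g(\eta).$$
Integrating \eqref{e13} over $S_\eta$ and using \eqref{e18}, we find a universal $C_1$ such that
$$g(\eta)\le C_1hm/N+C_1h^2Nm\,g(\eta)\qquad\text{for all }N>0.$$
The choice $N=(2C_1h^2m)^{-1}$ gives $g(\eta)\le4C_1^2m^2h^3$, which proves the claim. Thus
$g(s/m)\le C(1+s)^3/m$ for all $s\ge0$, and \eqref{e1} follows on letting $j\to\infty$.

(ii) By the Cauchy--Schwarz inequality on each $\Om_i\setminus\Om_{i+1}$, and by \eqref{e1},
$$\|\varphi_1\|_1\le\sum_{i=0}^\infty\Big(e^{-i}|\Om|\,\frac{C(i+2)^3}{m}\Big)^{1/2}
\le C\Big(\frac{|\Om|}{m}\Big)^{1/2}.\eqno\square$$

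\section{Proof of Theorem \ref{the2}}\label{sec4}

We argue with the heat flow of the constant function, which is log-concave. Lemma \ref{lem4} shows
that it localises unless it is spread out in many directions. Lemma \ref{lem5} shows that such
spreading creates many low eigenvalues.

Consider case (H) with $t_*>0$. For $|r|<t_*$ define the log-concave probability densities
$$\nu^j_r=e^{-U_r}=\frac{Q^j_{t_*-r}\,Q^j_{t_*+r}}{\|Q^j_{t_*}\|_2^2},\qquad
U_r=F_r+F_{-r}+\text{constant}.$$

\begin{lemma}\label{lem4}
Let $2\le d\le m$, $0<\tau\le t_*/4$ and $N>0$. Suppose that, for each $|r|\le\tau$, the $d$-th
largest eigenvalue of the covariance matrix of $\nu^j_r$ is at most $T$. Then for some
$|r|\le\tau$,
$$\frac1{|\Om|}\Big(\int_\Om(\nu_r^j)^{1/2}\Big)^2\le
C\Big(\frac1N+\frac dm+\frac Nm\Big(1+\frac T\tau\Big)+\int_{\R^m\setminus\Om}\nu_r^j\Big).$$
\end{lemma}

\begin{proof}
We drop the index $j$ from $\nu^j_r$. Take Brownian motion with generator $\Delta$ on $[-t_*,t_*]$,
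started from Lebesgue measure, weight it by $\exp(-\int V_j(X_t)\,dt)$, and normalise. The
resulting Markov process $X$ solves the equation in \eqref{e6}, has marginals $\nu_r$, and has the
same law as $(X_{-t})$. Let $X'$ be an independent copy of $X$. Integration by parts gives
\begin{equation}\label{e19}
\E(\B_{F_p}+\B_{F_{-p}})(X_p,X_p-X_p')=\E\,\B_{U_p}(X_p,X_p-X_p')=m.
\end{equation}
Let $(D^{[p]}_t)_{t\ge p}$ be the relaxation along $X$ with $D^{[p]}_p=X_p-X'_p$. Put
$\varrho(p,v)=\E\,\ell_{p+v}(D^{[p]})$ if $p+v<t_*$, and $\varrho(p,v)=0$ otherwise. By \eqref{e8}
and \eqref{e19},
\begin{equation}\label{e20}
\int_0^\infty\varrho(p,v)\,dv\le m.
\end{equation}
Fix $|r|\le\tau$ and condition on $(X_r,X_r')$. We apply Lemma \ref{lem2} with initial time $r$ and
$a=X_r-X'_r$. There are three steps.

\medskip
(a) \emph{The controls for $s<\tau$.} Let $\xi^s$ be the average of $D^{[r-s]}$ over the pasts of
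$X$ and $X'$ before time $r$. By convexity of the cost, and by \eqref{e20},
\begin{equation}\label{e21}
\frac1{2\tau}\int_{-\tau}^\tau\E A\,dr\le\frac1{2\tau}\int_{-2\tau}^{\tau}dp
\int_0^\infty\frac{ds}{s}\int_s^{s+s/N}\varrho(p,v)\,dv\le\frac{3m}{2N}.
\end{equation}
We have $\xi_r^s-a=I_s+J_s$, where
\begin{align*}
I_s&=\E\big[D_r^{[r-s]}-D_{r-s}^{[r-s]}\,\big|\,X_r,X_r'\big],\\
J_s&=\E\big[X_{r-s}-X'_{r-s}\,\big|\,X_r,X_r'\big]-a.
\end{align*}
By \eqref{e11} and \eqref{e20},
\begin{equation}\label{e22}
\frac1{2\tau}\int_{-\tau}^\tau dr\int_0^\tau\E|I_s|^2\frac{ds}{s^2}\le
\frac1{2\tau}\int_{-2\tau}^\tau dp\int_0^\tau\E\big|D^{[p]}_{p+s}-D^{[p]}_p\big|^2\frac{ds}{s^2}
\le24m.
\end{equation}
The value of $J_s$ does not depend on how the two pasts are coupled. If we drive them by the same
Brownian motion, their difference is a relaxation for the reversed process. So by \eqref{e11},
\eqref{e8} and \eqref{e19},
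\begin{equation}\label{e23}
\int_0^\tau\E|J_s|^2\frac{ds}{s^2}\le16\,\E\,\B_{F_{-r}}(X_r,a)\le16m.
\end{equation}

(b) \emph{The control for $s=\tau$.} Let $E$ be spanned by eigenvectors for the $d$ largest
eigenvalues of the covariance matrix of $\nu_r$. Write $X_r=(Z,Y)$ and $X_r'=(Z',Y')$ in
$E\times E^\perp$. Let $S_{z,z'}$ be the Knothe map which transports the conditional law
$\nu_r(\cdot|z)$ to $\nu_r(\cdot|z')$. Its derivative is triangular with positive diagonal. Put
$\widetilde X=(Z',S_{Z,Z'}(Y))$, and let $\xi^\tau$ be the relaxation with
$\xi^\tau_r=X_r-\widetilde X$.

Both $\widetilde X$ and $X'_r$ have law $\nu_r$, and they have the same component in $E$. Hence
\begin{equation}\label{e24}
\E|\xi_r^\tau-a|^2=\E|X_r'-\widetilde X|^2\le4mT.
\end{equation}
Given $Z$ and $Z'$, the mean of $\log\det DS_{Z,Z'}(Y)$ is the difference of the entropies of the
two conditional laws. Since $Z$ and $Z'$ have the same law, its overall mean is $0$. Also
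$\E[Z'\cdot\nabla_zU_r(X_r)]=0$ by independence. Integration by parts in $y$, and the inequality
$t\ge1+\log t$, give
$$\E[\widetilde X\cdot\nabla U_r(X_r)]=\E\operatorname{tr}DS_{Z,Z'}(Y)\ge m-d.$$
Therefore, by \eqref{e8},
\begin{equation}\label{e25}
\E A'\le\E\,\B_{U_r}(X_r,X_r-\widetilde X)=m-\E[\widetilde X\cdot\nabla U_r(X_r)]\le d.
\end{equation}

(c) \emph{Conclusion.} Take $\delta=1/m$, and put
$\Theta=\frac1N+\frac dm+\frac Nm(1+\frac T\tau)$. By Lemma \ref{lem2} and
\eqref{e21}--\eqref{e25}, the average of $\E\,\B_{F_r}(X_r,\delta(X_r-X_r'))$ over $|r|\le\tau$ is
at most $C\Theta$. Since $\nu_{-r}=\nu_r$, the same holds with $U_r$ in place of $F_r$. So there
are $r$ and $o\in\R^m$ with $\E\,\B_{U_r}(X_r,\delta(X_r-o))\le C\Theta$.

Let $\widehat\nu$ be the density of $X_r-\delta(X_r-o)$. The squared Hellinger distance is bounded
by the relative entropy, so
\begin{align*}
\|\widehat\nu^{1/2}-\nu_r^{1/2}\|_2^2&\le\int\widehat\nu\log\frac{\widehat\nu}{\nu_r}\\
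&=\E\,\B_{U_r}(X_r,\delta(X_r-o))-m\delta-m\log(1-\delta)\le C\Theta.
\end{align*}
Let $\Om'=o+(1-\delta)^{-1}(\Om-o)$. Then $|\Om'|=(1-\delta)^{-m}|\Om|$, and
$$\int_\Om\widehat\nu^{1/2}=(1-\delta)^{m/2}\int_{\Om'}\nu_r^{1/2}
\le e^{-1/2}\int_\Om\nu_r^{1/2}+\Big(|\Om|\int_{\R^m\setminus\Om}\nu_r\Big)^{1/2}.$$
The lemma follows, because
$\int_\Om\nu_r^{1/2}\le\int_\Om\widehat\nu^{1/2}+(C\Theta|\Om|)^{1/2}$.
\end{proof}

We use the slicing theorem \cite{KL} in its functional form: every log-concave probability
density $\pi$ on $\R^d$ satisfies
\begin{equation}\label{e26}
\|\pi\|_\infty\le C^d\big(\det\operatorname{Cov}\pi\big)^{-1/2}.
\end{equation}
Let $\mathcal E(w)=\int_\Om(|\nabla w|^2+Vw^2)$ denote the quadratic form of $L$.

\begin{lemma}\label{lem5}
Let $k\ge2$, $\gamma=\lambda_k-\lambda_1$, $d=\lceil\log(2k)\rceil\le m$ and $M\ge1$. Let
$w\in H_0^1(\Om)$ satisfy $\|w\|_2=1$ and $\mathcal E(w)\le\lambda_1+(M-1)\gamma$. If $\nu$ is a
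log-concave probability density on $\R^m$ with $\|\nu^{1/2}-w\|_2\le1/8$, then the $d$-th largest
eigenvalue $T$ of its covariance matrix satisfies $T\le CM^2d/\gamma$.
\end{lemma}

\begin{proof}
Let $E$ be spanned by eigenvectors for the $d$ largest eigenvalues, and let $P$ be the orthogonal
projection onto $E$. Choose $R$ so that the ball $B_R\subset E$ has first Dirichlet eigenvalue
$\gamma/4$. Then $R\le Cd\gamma^{-1/2}$. Let $\psi$ be the normalised first eigenfunction of $B_R$,
which is log-concave \cite{BL}.

For $z\in E$, let $\lambda_1+\Lambda(z)$ be the first Dirichlet eigenvalue of $-\Delta+V$ on
$$\Om(z)=\{x\in\Om:|Px-z|<R\},$$
with $\Lambda(z)=\infty$ if $\Om(z)$ is empty. Then $\Lambda\ge0$. By the Feynman--Kac formula and
Pr\'ekopa's theorem, the heat content of $-\Delta+V$ on $\Om(z)$ is log-concave in $z$ at each
time. Hence $\Lambda$ is convex; see \cite{BL}.

The functions $w_z(x)=w(x)\psi(Px-z)$ belong to $H_0^1(\Om(z))$. As in \cite{Li},
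$$\int_E\|w_z\|_2^2\,dz=1,\qquad\int_E\mathcal E(w_z)\,dz=\mathcal E(w)+\gamma/4.$$
So $\int\Lambda(z)\|w_z\|_2^2\,dz\le M\gamma$, and the set $K=\{\Lambda\le2M\gamma\}$ has mass at
least $1/2$ for the density $\|w_z\|_2^2$. The same identities with $\varphi_1$ in place of $w$
give a point $z_0$ with $\Lambda(z_0)\le\gamma/4$. By convexity, $\Lambda\le3\gamma/4$ on
$K'=z_0+(4M)^{-1}(K-z_0)$.

If $K'$ contained $k$ points at mutual distances at least $2R$, the corresponding sets $\Om(z)$
would be disjoint. The min-max principle would then give $\lambda_k\le\lambda_1+3\gamma/4$, which
is false. Hence $K'$ is covered by $k$ balls of radius $2R$. Since $k\le e^d$,
\begin{equation}\label{e27}
|K|\le(4M)^dk|B_{2R}|\le\big(CM(d/\gamma)^{1/2}\big)^d.
\end{equation}

The density $\pi(z)=\int\nu(x)\psi^2(Px-z)\,dx$ on $E$ is log-concave, and its covariance matrix is
at least $T$ times the identity. Since $\|\nu-w^2\|_1\le1/4$, we have $\int_K\pi\ge1/4$. By
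\eqref{e26}, $1/4\le C^dT^{-d/2}|K|$. Now use \eqref{e27}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{the2}.}
For $k=1$ we apply Theorem \ref{the1}(ii). Let $k\ge2$, and let $\gamma$ and $d$ be as in
Lemma \ref{lem5}. We may assume that $d\le m$. Put
$$t_*=1/\gamma,\qquad q_t=|\Om|^{-1/2}e^{-t(L-\lambda_1)}1,\qquad\alpha=\|q_{t_*}\|_2\in(0,1].$$
Write $f=e^{-t_*(L-\lambda_1)}f_0$ with $\|f_0\|_2\le e\|f\|_2$. The semigroup is symmetric and
preserves positivity, so $\|f\|_1\le|\Om|^{1/2}\int|f_0|q_{t_*}$. Hence
\begin{equation}\label{e28}
\Pi(f)\le e^2\alpha^2.
\end{equation}

Let $w=q_{t_*}/\alpha$ and $M=1+\log(1/\alpha)\le1/\alpha$. By the spectral theorem,
$t\mapsto\log\|q_t\|_2$ is convex and non-increasing. It vanishes at $0$, and its derivative at
$t_*$ is $\lambda_1-\mathcal E(w)$. Therefore
\begin{equation}\label{e29}
\mathcal E(w)\le\lambda_1+(M-1)\gamma,\qquad
|\Om|^{-1/2}\int_\Om w=\alpha^{-1}\|q_{t_*/2}\|_2^2\ge\alpha.
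\end{equation}

Let $\tau=\alpha^2t_*/16$. Since $\|\partial_tq_t\|_2\le1/(et)$, we have
$\|q_{t_*\pm r}-q_{t_*}\|_2\le\alpha^2/16$ for $|r|\le\tau$. The geometric mean of two numbers lies
between them, so
$$\big\|\alpha^{-1}(q_{t_*-r}q_{t_*+r})^{1/2}-w\big\|_2\le\sqrt2\,\alpha/16.$$
By the Feynman--Kac formula, $Q_t^j$ decreases almost everywhere to $e^{-tL}1$ as $j\to\infty$.
Here we use that Brownian motion leaves the convex sets $\Om$ and $\overline\Om$ at the same time.
The convergence holds in $L^2(\R^m)$, and by Dini's theorem it is uniform for $|t-t_*|\le\tau$.
So for all large $j$,
\begin{equation}\label{e30}
\|(\nu_r^j)^{1/2}-w\|_2\le\alpha/8,\qquad|r|\le\tau,
\end{equation}
and $\int_{\R^m\setminus\Om}\nu_r^j\to0$ uniformly for $|r|\le\tau$.

By \eqref{e29}, \eqref{e30} and Lemma \ref{lem5}, the hypothesis of Lemma \ref{lem4} holds with
$T=CM^2d\,t_*$. For this value, $1+T/\tau\le Cd\alpha^{-4}$. Also, by \eqref{e29} and \eqref{e30},
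$|\Om|^{-1/2}\int_\Om(\nu_r^j)^{1/2}\ge\alpha/2$ for all $|r|\le\tau$. Applying Lemma \ref{lem4} and
letting $j\to\infty$, we find a universal $C_2$ such that
$$\alpha^2\le C_2\Big(\frac1N+\frac dm+\frac{Nd}{m\alpha^4}\Big)\qquad\text{for all }N>0.$$
The choice $N=2C_2\alpha^{-2}$ gives $\alpha^8\le Cd/m$. With \eqref{e28} this proves \eqref{e2}.
\hfill$\square$

\end{document}
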